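# A short proof of the syntactic complexity bound for suffix-free languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brzozowski and Szykuła proved that, for $n\ge 6$, the largest syntactic semigroup of a suffix-free language with $n$ quotients has $(n-1)^{n-2}+n-2$ elements. Their proof uses an injection defined by twelve cases, and relies on earlier work for $n=6$. We give a short self-contained proof for all $n\ge 6$, using one path reversal and one double count. The same argument gives the maxima for $n=4,5$ and the uniqueness of the largest semigroup for every $n\ge4$, without a computer.

## 1. Introduction

A language $L$ is *suffix-free* if $w\in L$ and $xw\in L$ imply that $x$ is empty. A regular language has $n$ left quotients exactly when its minimal complete deterministic automaton has $n$ states. Its syntactic semigroup is isomorphic to the *transition semigroup* of that automaton, which consists of the maps on states induced by nonempty words. The size of this semigroup is the *syntactic complexity* of $L$.

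**Theorem 1** (Brzozowski and Szykuła [2]). *For $n\ge 6$, the maximum syntactic complexity of a suffix-free language with $n$ left quotients is $(n-1)^{n-2}+n-2$.*

**Previous work.** Brzozowski, Li and Ye [1] proved the lower bound, conjectured that it is tight, and settled the cases $n\le6$. The maxima for $n=4$ and $n=5$ are $13$ and $73$, which exceed the formula.

Brzozowski and Szykuła [2] proved the upper bound for $n\ge7$ by injecting the transition semigroup into the extremal one. Their injection has twelve cases, some with subcases, and the images of each case must be distinguished from those of all earlier cases. They also proved that the largest semigroup is unique, using a computer search for $4\le n\le6$. To my knowledge, theirs is the only previous proof of Theorem 1. The method was later applied to bifix-free languages, with 23 cases and subcases [5].

**What is new.** The results are known, and the contribution is the proof. We regard each transformation as a partial colouring of a graph, and sort the transformations by the length of the path of the initial state. A single injection handles all long paths. The paths with one intermediate state, which occupy Cases 4–12 of [2], are handled together by an inequality summed over the edges of the graph. The case $n=6$ needs no separate treatment, and the resulting bound also replaces the computer search.

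Two ideas come from [2]: colliding pairs of states, and the path reversal with its decoding. Case 3 of [2] applies this reversal to transformations without cycles, and we show that the restriction is unnecessary. The elementary facts in Section 2 are also known [1, 2, 4]. We prove all of these ingredients below.

## 2. The collision graph

A *colouring* of a graph $H$ with colour set $S$ is a map $V(H)\to S\cup\{\bot\}$. Vertices sent to $\bot$ are *uncoloured*. The *class* of a colour $c\in S$ is its preimage. An edge is *bad* if its two ends have the same colour in $S$, and a colouring is *proper* if it has no bad edge.

Let $P_H(x)$ be the number of proper colourings with a given set of $x$ colours. In particular, $P_H(0)=1$. (This is a specialization of the polynomial studied in [3], but we need no results about it.)

Let $L$ be suffix-free with $n\ge4$ quotients. Let its minimal automaton have state set $Q$, initial state $0$ and transition semigroup $T$. Words and maps act on the right. Call a state *empty* if no word is accepted from it. For all words $w$ and $x$,

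$$
\text{if $x$ is nonempty and } 0w=0xw, \text{ then the state } 0w \text{ is empty.}\tag{1}
$$

Indeed, if this state accepted $y$, then both $wy$ and $xwy$ would lie in $L$.

For $t\in T$, the sequence $0,0t,0t^2,\dots$ repeats a state, and that state is empty by (1). By minimality there is only one empty state. We call it $\bot$. It is fixed by $T$, and $\bot\ne0$ because $n>1$. Every state is reachable, so (1) with $w$ empty shows that no $t\in T$ takes the value $0$. Put

$$M=Q\setminus\{0,\bot\},\qquad m=|M|=n-2 .$$

Each $t\in T$ is determined by $0t$ and its restriction $t|_M\colon M\to M\cup\{\bot\}$.

The *collision graph* $G$ has vertex set $M$. We join $p,q\in M$ by an undirected edge whenever some $t\in T$ satisfies $0t=p$ and $q\in Mt$. Write $E$ for the edge set and $d_p$ for the degree of $p$.

**Lemma 2.** *The graph $G$ has no loops, and every $t\in T$ has the following properties.*

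*(a) The restriction $t|_M$ is a proper colouring of $G$ with colour set $M$.*

*(b) If $0t=p\in M$, then every colour used by $t|_M$ is a neighbour of $p$.*

*(c) The path of $0$ under $t$ is $0\to p_1\to\dots\to p_k\to\bot$, where $k\ge0$ and $p_1,\dots,p_k$ are distinct, pairwise adjacent vertices of $G$.*

*Proof.* Every state of $M$ has the form $0x$ with $x$ nonempty. So the ends of any edge can be written as $0w$ and $0xw$ with $x$ nonempty. If a word $v$ sends them to the same state, that state is $\bot$, by (1) applied to $wv$. This proves (a), and taking $v$ empty excludes loops. Part (b) holds by the definition of $G$.

For (c), we have seen that the path reaches $\bot$ and never returns to $0$. If $1\le i<j\le k$, then $t^i$ sends $0$ to $p_i$ and $p_{j-i}$ to $p_j$. Thus $p_i$ and $p_j$ are adjacent, and hence distinct. ∎

## 3. The upper bound

We must show that $|T|\le(m+1)^m+m$ when $m\ge4$. Among the $(m+1)^m$ colourings of $G$ with colour set $M$, consider three families.

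- $A$ consists of the proper colourings.
- $B$ consists of the colourings in which the class of some colour $c$ is an edge containing $c$.
- $C$ consists of the colourings in which the class of some colour $c$ is an edge not containing $c$, and no other edge is bad.

These families are pairwise disjoint. Members of $B$ and $C$ have a bad edge. A member of $B$ has a bad edge containing its own colour, and a member of $C$ does not.

To specify a member of $C$, choose its bad edge $pq$, then one of $m-2$ colours for that edge, and then a proper colouring of $G-p-q$ with the other $m-1$ colours. Hence

$$
|C|=(m-2)\beta,\qquad\text{where}\quad \beta=\sum_{pq\in E}P_{G-p-q}(m-1).\tag{2}
$$

Partition $T$ into $T_0$, $T_1$ and $T_{\ge2}$ according to the value of $k$ in Lemma 2(c). A map $t\in T_0$ has $0t=\bot$, so it is determined by $t|_M\in A$. Therefore

$$|T_0|\le|A|.\tag{3}$$

**Lemma 3.** $|T_{\ge2}|\le|B|$.

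*Proof.* Let $t$ have the path $0\to p_1\to\dots\to p_k\to\bot$, with $k\ge2$. Define a colouring $f$ by reversing this path:

$$
p_1f=p_1,\qquad p_{i+1}f=p_i\quad(1\le i<k),\qquad xf=xt\quad\text{for all other }x\in M .
$$

By Lemma 2(b), $t|_M$ does not use the colour $p_1$. So the class of $p_1$ under $f$ is the edge $\{p_1,p_2\}$, and $f\in B$. We show that $f$ determines $t$.

Any fixed point $c\ne p_1$ of $f$ lies off the path. Its class under $f$ is therefore contained in its class under $t|_M$, which contains no edge. Thus $p_1$ is the only fixed point of $f$ whose class is an edge. This determines $p_1$ and $p_2$.

Suppose that $p_1,\dots,p_i$ are known, where $2\le i\le k$. If $x$ is off the path and $xf=p_i$, then $xt=p_i=p_{i-1}t$, so $x$ is not adjacent to $p_{i-1}$, by Lemma 2(a). On the other hand, if $i<k$, then $p_{i+1}$ is adjacent to $p_{i-1}$, by Lemma 2(c). So for $i<k$ the vertex $p_{i+1}$ is the unique neighbour of $p_{i-1}$ that $f$ sends to $p_i$, and for $i=k$ there is no such neighbour.

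This recovers the whole path, including where it ends. Off the path, $t$ agrees with $f$. ∎

**Lemma 4.** $|T_1|\le m+2\beta$.

*Proof.* A map $t\in T_1$ has $0t=p$ and $pt=\bot$ for some $p\in M$. By Lemma 2(a,b), its remaining values form a proper colouring of $G-p$ whose colours are neighbours of $p$. Put $a_p=P_{G-p}(d_p)-1$, which is zero if $p$ is isolated. Sharing $a_p$ equally among the edges at $p$ gives

$$
|T_1|\le m+\sum_{p\in M}a_p=m+\sum_{pq\in E}\Big(\frac{a_p}{d_p}+\frac{a_q}{d_q}\Big).
$$

Fix an edge $pq$ and write $P=P_{G-p-q}$. It suffices to show that this edge contributes at most $2P(m-1)$.

Order the vertices of $G-p-q$. For $x\ge1$, symmetry among the colours shows that $(P(x)-1)/x$ counts the proper colourings with colour set $\{1,\dots,x\}$ in which some vertex is coloured and the first such vertex has colour $1$. This count is nondecreasing in $x$. Let $h\ge0$ be its value at $x=m-1$. Then

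$$
P(x)\le1+xh\quad(x=0,1,\dots,m-1),\qquad P(m-1)=1+(m-1)h.\tag{4}
$$

For a vertex $v$, let $u_v=1$ if $d_v=m-1$, and let $u_v=0$ otherwise. In either case,

$$d_v+1-u_v\le m-1.\tag{5}$$

Now count the proper colourings of $G-p$ with $d=d_p$ colours. There are $P(d)$ that leave $q$ uncoloured. For each of the $d$ possible colours of $q$ there are at most $P(d-u_q)$ more, because if $u_q=1$ then no other vertex can have that colour. By (4),

$$
a_p\le P(d)-1+d\,P(d-u_q)\le dh+d\big(1+(d-u_q)h\big).
$$

Thus $a_p/d_p\le1+(d_p+1-u_q)h$. Add the same inequality with $p$ and $q$ exchanged, regroup, and apply (5):

$$
\frac{a_p}{d_p}+\frac{a_q}{d_q}
\le2+\big[(d_p+1-u_p)+(d_q+1-u_q)\big]h
\le2+2(m-1)h=2P(m-1).\qquad∎
$$

If $n\ge6$, then $m-2\ge2$, so $2\beta\le|C|$ by (2). Combining (3) with Lemmas 3 and 4, we obtain

$$
|T|\le|A|+|B|+|C|+m\le(m+1)^m+m=(n-1)^{n-2}+n-2 .
$$

This is the upper bound in Theorem 1.

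## 4. The lower bound

We use the semigroup introduced in [1]. Let $Q=\{0,\bot\}\cup M$ with $|M|=m=n-2$. Let $W_n$ be the set of maps $t\colon Q\to Q$ that fix $\bot$, never take the value $0$, and satisfy

$$0t=\bot\qquad\text{or}\qquad Mt=\{\bot\}.$$

This set is closed under composition and has $(m+1)^m+m$ elements.

Form an automaton on $Q$ with one letter for each element of $W_n$, initial state $0$, and a single final state $z\in M$. Its transition semigroup is $W_n$.

For $q\ne\bot$ and $r\in M$, the map $e_{q,r}$ sending $q$ to $r$ and every other state to $\bot$ belongs to $W_n$. The letters $e_{0,r}$ and $e_{z,z}$ show that all states are reachable. Each $q\ne\bot$ is the only state that accepts the letter $e_{q,z}$. So the automaton is minimal.

Suppose that it accepts both $w$ and $xw$, with $x$ nonempty. Then $w$ is nonempty, since $z\ne0$. The map induced by $w$ sends both $0$ and the state $0x\in M$ to $z$. No element of $W_n$ does this, so the language is suffix-free. This completes the proof of Theorem 1. ∎

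Theorem 1 places no restriction on the alphabet. Any generating set of $W_n$ would serve equally well, and [2] gives one with five elements.

## 5. Uniqueness and the cases $n=4,5$

This section is not needed for Theorem 1. It shows that the same estimates identify the largest semigroups.

Following [1], let $V_n$ be the semigroup of maps $Q\to Q$ that fix $\bot$, never take the value $0$, and give each state of $M$ at most one preimage. It contains every $e_{q,r}$, and none of its elements sends two states to $z$. So the argument of Section 4 shows that $V_n$ is also the transition semigroup of the minimal automaton of a suffix-free language. Counting partial injections from $M\cup\{0\}$ to $M$ gives

$$|V_4|=1+6+6=13,\qquad |V_5|=1+12+36+24=73 .$$

**Theorem 5** ([1, 2]). *Up to renaming states, the unique largest transition semigroup of the minimal automaton of a suffix-free language with $n$ quotients is $V_n$ for $n=4,5$, and $W_n$ for $n\ge6$.*

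*Proof.* Let $\rho$ be the number of colourings of $G$ with colour set $M$ that lie outside $A\cup B\cup C$. Statements (2) and (3) and Lemmas 3 and 4 hold for every $m\ge2$. Together they give

$$
|T|\le(m+1)^m+m-(m-4)\beta-\rho.\tag{6}
$$

If $m\ge3$ and $G$ has an edge, then $\rho\ge m$. Indeed, the $m$ constant maps $M\to M$ are then improper and have no class of size two.

Let $m\ge4$. By (6), $|T|=|W_n|$ forces $G$ to have no edges. Lemma 2(b) then gives $T\subseteq W_n$, so $T=W_n$.

If $m=3$, then $\beta=3|E|$. So (6) gives $|T|\le67$ if $G$ has no edges, and $|T|\le64+3|E|\le73$ otherwise. If $m=2$, then $\beta=|E|$, and (6) gives $|T|\le11+2|E|\le13$. In both cases $|T|\le|V_n|$, and equality forces $G$ to be complete. Lemma 2(a,b) then gives $T\subseteq V_n$, so $T=V_n$. ∎

## References

[1] J. Brzozowski, B. Li and Y. Ye, Syntactic complexity of prefix-, suffix-, bifix-, and factor-free regular languages, *Theoretical Computer Science* 449 (2012), 37–53. arXiv:1103.2986.

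[2] J. Brzozowski and M. Szykuła, Syntactic complexity of suffix-free languages, *Information and Computation*, doi:10.1016/j.ic.2017.08.014. arXiv:1412.2281. Case numbers refer to the arXiv version.

[3] K. Dohmen, A. Pönitz and P. Tittmann, A new two-variable generalization of the chromatic polynomial, *Discrete Mathematics and Theoretical Computer Science* 6 (2003), 69–90.

[4] Y.-S. Han and K. Salomaa, State complexity of basic operations on suffix-free regular languages, *Theoretical Computer Science* 410 (2009), 2537–2548.

[5] M. Szykuła and J. Wittnebel, Syntactic complexity of bifix-free regular languages, arXiv:1604.06936.
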